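\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\nb}{\mathbf n}
\newcommand{\sbf}{\mathbf s}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\bb}{\mathfrak b}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Egs}{E_{\rm gs}}
\newcommand{\Esf}{E_{\rm surf}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
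\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Magnetization of the 3D Ginzburg-Landau functional]{The magnetization of the three dimensional Ginzburg-Landau functional:\\ diamagnetism at every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a smooth, uniformly convex superconductor in three dimensions, placed in a constant magnetic field. For large Ginzburg-Landau parameter we prove that the ground state energy is strictly increasing in the applied field, from zero field up to the third critical field. The magnetic moment of every non-trivial minimizer is opposed to the field. We also compute this moment to leading order in the mixed, bulk and surface regimes. In strong fields the main step is a virial identity with a surface correction, which remains valid across the second critical field. It is obtained by inserting or removing finitely many flux quanta.
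\end{abstract}

\maketitle

\section{Introduction and main results}

A superconductor in equilibrium is expected to oppose an applied magnetic field. What is recorded in experiments is the magnetic moment of the sample as a function of the field, and the calculation of this magnetization curve was a main aim of Abrikosov's work \cite{Ab}. In Ginzburg-Landau theory the moment is, up to a negative factor, the derivative of the ground state energy with respect to the field. Diamagnetism thus means that the energy increases with the field. This is not a formal consequence of the model. It fails for thin rings, by the Little-Parks effect \cite{FS,HK}, and paramagnetic metastable states are observed in small discs \cite{Geim}.

For three dimensional samples the energy itself is known to leading order in every regime. Fields comparable with the first critical field $H_{C_1}$ are treated by Baldo, Jerrard, Orlandi and Soner \cite{BJOS} and by Rom\'an \cite{Ro}, and the range $H_{C_1}\ll H\ll H_{C_2}$ by Kachmar \cite{K}. The bulk regime is the subject of Fournais and Kachmar \cite{FK}. Our starting point is the work of Fournais, Kachmar and Persson \cite{FKP} on the surface regime and on the transition at $H_{C_2}$; see \cite{FMP,KN} for refinements. Monotonicity in the field, on the other hand, has been studied for the linearized problem, under the name of strong diamagnetism. The lowest magnetic Neumann eigenvalue increases for large fields in generic three dimensional domains \cite{FH3d} and in the ball \cite{FP}, and L\'ena and Sundqvist recently proved that it increases for all fields in the disc \cite{LS}. Such results locate the third critical field $H_{C_3}$, but they do not describe the response of the sample below it. In this paper we prove diamagnetism for the full nonlinear model at every field strength, and we determine the magnetization curve.

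Throughout, $\Omega\subset\R^3$ is a bounded convex domain whose boundary is smooth and has positive Gauss curvature. Let $\beta=(0,0,1)$ and $\Fb(x)=\frac12(-x_2,x_1,0)$. The Ginzburg-Landau functional is
\begin{equation}\label{eq-GL}
\mathcal E_{\kappa,H}(\psi,\Ab)=\int_\Omega\Bigl(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Bigr)dx+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2dx\,,
\end{equation}
where $\psi\in H^1(\Omega;\C)$, $\Ab-\Fb\in\dot H^1(\R^3)$ and $\Div\Ab=0$. Its minimum $\Egs(\kappa,H)\leq0$ is attained. To a minimizer we associate the current $j$ and the number $\cM$,
\begin{equation}\label{eq-M}
j=\Imag\bigl(\overline\psi\,(\nabla-i\kappa H\Ab)\psi\bigr)\,,\qquad
\cM=-2\int_\Omega\Fb\cdot j\,dx=-\beta\cdot\int_\Omega x\times j\,dx\,.
\end{equation}
So $\cM>0$ says that the magnetic moment of the currents is opposed to the applied field. Keeping $\psi$ and $\kappa H(\Ab-\Fb)$ fixed while $H$ varies, we obtain
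\begin{equation}\label{eq-semi}
\Egs(\kappa,H+s/\kappa)\leq\Egs(\kappa,H)+s\cM+s^2\int_\Omega|\Fb|^2|\psi|^2dx\qquad(s>-\kappa H)\,.
\end{equation}
Since $|\psi|\leq1$, the function $\Egs(\kappa,\cdot)$ is semiconcave. Wherever it is differentiable, $\partial_H\Egs=\kappa\cM$ for every minimizer.

\begin{thm}\label{thm-main}
There exists $\kappa_0>0$ such that the following holds for $\kappa\geq\kappa_0$. For every $H>0$, every minimizer of \eqref{eq-GL} with $\psi\not\equiv0$ satisfies $\cM>0$.

Consequently, there is a number $H_{C_3}(\kappa)\in(0,\infty)$ such that $H\mapsto\Egs(\kappa,H)$ is strictly increasing on $(0,H_{C_3}(\kappa)]$, while for $H>H_{C_3}(\kappa)$ the only minimizer is $(0,\Fb)$.
\end{thm}

The quantitative results use the following notation.
\begin{itemize}
\item $D\subset\R^2$ is the projection of $\Omega$ along $\beta$. Its area is $|D|$ and its perimeter is $|\partial D|$.
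\item $\nu(x)\in[0,\pi/2]$ is the angle between $\beta$ and the tangent plane at $x\in\partial\Omega$.
\item The constants $\Theta_0\in(\frac12,1)$ and $E_2<0$ and the limiting energies $G(h)$, $g(h)$ and $E(\bb,\nu)$ are recalled in Section~\ref{sec:limit}. We put
\[
\Esf=\sqrt{\kappa H}\int_{\partial\Omega}E\bigl(\min(\kappa/H,1),\nu(x)\bigr)\,d\sigma\,,\qquad
\mathcal S(h)=\sqrt h\int_{\partial\Omega}E\bigl(1/h,\nu(x)\bigr)\,d\sigma\quad(h\geq1)\,.
\]
\end{itemize}
Limits are always taken along an arbitrary sequence $\kappa\to\infty$, with $H$ depending on $\kappa$ and with an arbitrary choice of minimizers.

\begin{thm}\label{thm-virial}
Suppose that $H/\kappa\to h\in(0,\infty)$ and that the minimizers satisfy $\psi\not\equiv0$. Then $h\leq1/\Theta_0$, and the following holds with $m=\int_\Omega|\psi|^2dx$.
\begin{enumerate}
\item If $h<1/\Theta_0$, then
\begin{equation}\label{eq-virial}
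\kappa H\cM=\int_\Omega|(\nabla-i\kappa H\Ab)\psi|^2dx-\frac12\Esf+o(\kappa^2m)\,.
\end{equation}
In particular $\cM\geq(\Theta_0-o(1))\,m$.
\item If $h=1/\Theta_0$, then
\begin{equation}\label{eq-onset}
|\cM-\Theta_0m|\leq\Bigl(\frac{2\pi|D|}{|\partial D|^2}+o(1)\Bigr)m\,.
\end{equation}
In particular $\cM\geq(\Theta_0-\frac12-o(1))\,m$, by the isoperimetric inequality.
\end{enumerate}
\end{thm}

The last theorem gives the magnetization curve.

\begin{thm}\label{thm-curve}\
\begin{enumerate}
\item If $\kappa H/\ln\kappa\to h\in(0,\infty)$, then $\cM/\ln\kappa\to G'(h)>0$.
\item If $\kappa^{-1}\ln\kappa\ll H\ll\kappa$, then $\cM=(|\Omega|+o(1))\ln\sqrt{\kappa/H}$.
\item If $H/\kappa\to h\in(0,1)$ and $g$ is differentiable at $h$, then $\cM\to|\Omega|\,g'(h)$.
\item If $\sqrt\kappa\ll\kappa-H\ll\kappa$, then $\cM=(2|E_2|\,|\Omega|+o(1))(1-H/\kappa)$.
\item If $H/\kappa\to h\in(1,1/\Theta_0)$ and $\mathcal S$ is differentiable at $h$, then $\kappa\cM\to\mathcal S'(h)$.
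\end{enumerate}
The functions $g$ and $\mathcal S$ are differentiable outside a countable set.
\end{thm}

Assertion (2) is the logarithmic law of the mixed state, and (4) is Abrikosov's linear law; for the triangular lattice value of the Abrikosov constant see \cite{DS}. Assertion (5) gives the magnetization of the surface sheath.

\begin{rem}
Only assertion (1) follows by differentiating a known energy asymptotics. When $H$ is comparable with $\kappa$, inequality \eqref{eq-semi} would yield $\cM$ only if $\Egs$ were known up to $o(m)$. The remainders in \cite{FK,FKP} are $\mathcal O(\kappa^{3/2})$ in the bulk regime, where $m$ is of order one, and $o(\kappa)$ in the surface regime, where $m$ is of order $1/\kappa$. The difficulty is that a circulating current which corresponds to a single flux quantum can contribute to $\cM$ at leading order.
\end{rem}

\begin{rem}
We do not treat non-convex samples. Theorems~\ref{thm-main} and~\ref{thm-virial} cover the window $|\kappa-H|=\mathcal O(\sqrt\kappa)$, but we do not evaluate the right side of \eqref{eq-virial} there. One should not expect $\cM/m$ to converge in \eqref{eq-onset}, since the linear eigenvalue in the ball has an oscillating term of order one \cite{FP}.
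\end{rem}

Identity \eqref{eq-virial} is a version, for a finite sample, of the virial theorem that Doria, Gubernatis and Rainer \cite{DGR} found by rescaling periodic configurations. A finite sample cannot be rescaled. We cut it instead along a thin vertical cylinder, push the outer part away from the axis or towards it, and duplicate or delete the ring in between. If the ring carries $n$ flux quanta and its radius is $R$ magnetic lengths, the energy changes by a term linear in $n$, with an error of size $R+n^2/R^2$. This error is negligible for $\sqrt{|n|}\ll R\ll|n|$. The flux crosses the boundary as a winding of the phase along the curve where $\beta$ is tangent to $\partial\Omega$. The winding costs little unless $\psi$ concentrates on that curve. Concentration occurs only near $H_{C_3}$, and there the cost is controlled by the isoperimetric inequality. The stress tensor and the localization formulas that we use are standard, see \cite{SS,FHb}.

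\section{The limiting energies}\label{sec:limit}

We collect the results on which we rely. Put $B=\kappa H$ and $\widehat E=\Egs+\frac12\kappa^2|\Omega|$. This is the minimum of the functional with potential term $\frac{\kappa^2}2(1-|\psi|^2)^2$. The functional in \cite{BJOS,Ro} is one half of the latter, with $\varepsilon=1/\kappa$ and $h_{\rm ex}=B$.

\begin{thm}\label{thm-low}\
\begin{enumerate}
\item \textup{(\cite{Ro})} There is $c_0>0$ such that, if $\kappa$ is large and $B\leq c_0\ln\kappa$, then $\psi$ has no zero in $\overline\Omega$ for any minimizer.
\item \textup{(\cite{BJOS})} If $B/\ln\kappa\to h\in(0,\infty)$, then $\widehat E/(\ln\kappa)^2$ converges to
\[
G(h)=\min_{v,a}\Bigl(\int_\Omega|v-h\Fb-a|^2dx+|\curl v|(\Omega)+\int_{\R^3}|\curl a|^2dx\Bigr),
\]
where $a\in\dot H^1(\R^3)$, $v\in L^2(\Omega)$ and $\curl v$ is a finite measure.
\item \textup{(\cite{K})} If $\ln\kappa\ll B\ll\kappa^2$, then $\widehat E=(|\Omega|+o(1))\,B\ln(\kappa/\sqrt B)$. This holds for every smooth bounded domain.
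\end{enumerate}
\end{thm}

Let $\zeta(\nu)$ be the bottom of the spectrum of the magnetic Neumann Laplacian in a half-space, for a unit field making the angle $\nu$ with the boundary. The function $\zeta$ is continuous and increases strictly from $\Theta_0$ to $1$. The constant $\Theta_0>\frac12$ is also the bottom of the spectrum in the half-plane with unit field; see \cite{FHb}.

The function $g(h)$ is the ground state energy per unit area of the planar functional with density $h|(\nabla-i\Fb)u|^2-|u|^2+\frac12|u|^4$, and $E_2=\lim_{h\nearrow1}g(h)/(1-h)^2<0$. For $0<\bb\leq1$, $E(\bb,\nu)$ is the ground state energy per unit boundary area of the half-space functional with density $|(\nabla-i\Ab_\nu)u|^2-\bb|u|^2+\frac\bb2|u|^4$, where $\curl\Ab_\nu$ is a unit field at angle $\nu$. By \cite{FKP}, $E$ is bounded, continuous in each variable and non-increasing in $\bb$. It is negative if $\bb>\zeta(\nu)$ and zero otherwise.

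\begin{thm}\label{thm-high}\
\begin{enumerate}
\item \textup{(\cite{FK})} If $H/\kappa\to h\in(0,1)$, then $\Egs=\kappa^2|\Omega|g(h)+o(\kappa^2)$.
\item \textup{(\cite[Theorem~1.1]{FKP})} If $\liminf H/\kappa\geq1$, then
\[
\Egs=\Esf+E_2|\Omega|\,[\kappa-H]_+^2+o\bigl(\max(\kappa,[\kappa-H]_+^2)\bigr)\,.
\]
\item \textup{(\cite{FK}, \cite[Theorem~4.3]{FKP})} If $H/\kappa$ stays in a compact subset of $(0,\infty)$ and $\kappa$ is large, then minimizers satisfy $|(\nabla-i\kappa H\Ab)\psi|\leq C\kappa$ in $\Omega$.
\item \textup{(\cite{GP,FH3d})} For large $\kappa$, minimizers with $\psi\not\equiv0$ exist only if $H\leq C\kappa$.
\end{enumerate}
\end{thm}

\section{Auxiliary results}\label{sec:aux}

We write $x=(x',x_3)$, and likewise $V=(V',V_3)$ for vectors. Planar vectors are identified with horizontal vectors of $\R^3$, and $X^\perp=(-X_2,X_1)$. Vector fields are identified with one-forms when they are pulled back. Integrals without a domain are over $\Omega$.

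\subsection{Identities for minimizers}
For a minimizer put
\begin{gather*}
a=B(\Ab-\Fb),\qquad\cA=B\Fb+a,\qquad b=\curl a,\qquad q=(\nabla-i\cA)\psi,\qquad\rho=|\psi|^2,\\
U=-\kappa^2\rho+\tfrac12\kappa^2\rho^2,\qquad e=|q|^2+U,\qquad\hat e=|q|^2+\kappa^2\rho\,.
\end{gather*}
Thus $\Egs=\int e+\|b\|_2^2$, the norm being taken over $\R^3$. If $N$ is the inward unit normal, the Euler-Lagrange equations are
\begin{equation}\label{eq-EL}
(\nabla-i\cA)\cdot q=-\kappa^2(1-\rho)\psi\,,\qquad N\cdot q|_{\partial\Omega}=0\,,\qquad-\Delta a=\curl b=j\mathbf 1_\Omega\,.
\end{equation}
By the maximum principle and elliptic regularity, $\rho\leq1$, $\psi\in W^{2,p}(\Omega)$ for all $p<\infty$, $a\in C^1(\R^3)$ and $b\in H^1(\R^3)$. From \eqref{eq-EL} we get, for real Lipschitz functions $\varphi$,
\begin{gather}
\int j\cdot\nabla\varphi=0\,,\qquad\int j\cdot a=\|b\|_2^2\,,\label{eq-div}\\
\int\varphi|q|^2=\kappa^2\int\varphi(\rho-\rho^2)-\int\nabla\varphi\cdot\Real(\overline\psi q)\,.\label{eq-loc}
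\end{gather}
In particular $\int|q|^2=\kappa^2\int(\rho-\rho^2)\leq\kappa^2m$. Hence $\int\hat e\leq2\kappa^2m$, and for fixed $\varphi$,
\begin{equation}\label{eq-loc-e}
\int\varphi\,e=-\frac{\kappa^2}2\int\varphi\rho^2+\mathcal O(\kappa m)\,.
\end{equation}
Define the stress tensors
\[
T_{kl}=2\Real(\overline{q_k}q_l)-e\,\delta_{kl}\,,\qquad T^b_{kl}=|b|^2\delta_{kl}-2b_kb_l\,,
\]
and write $T:\nabla V=\sum T_{kl}\partial_kV_l$.

\begin{lem}\label{lem-stress}
Let $V$ be a smooth vector field on $\R^3$, bounded together with its gradient and tangent to $\partial\Omega$. Then
\begin{equation}\label{eq-stress}
\int T:\nabla V+\int_{\R^3}T^b:\nabla V=-2B\int j\cdot(V')^\perp\,.
\end{equation}
The identity is unchanged if a constant is added to $U$.
\end{lem}

\begin{proof}
The commutator of the $l$-th and $k$-th components of $\nabla-i\cA$ is $-i(\partial_l\cA_k-\partial_k\cA_l)$. With \eqref{eq-EL} this gives $\sum_k\partial_kT_{kl}=2(j\times\curl\cA)_l$ in $\Omega$. Also $\sum_k\partial_kT^b_{kl}=-2(\curl b\times b)_l$ in $\R^3$. Multiply by $V_l$, integrate by parts and add. There is no boundary term, because $N\cdot q=N\cdot V=0$. The last assertion follows from $\int\Div V=0$.
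\end{proof}

\subsection{Geometry of the sample}
We have $\Omega=\{x'\in D,\ f_-(x')<x_3<f_+(x')\}$, with $f_\pm$ smooth in $D$. Put
\[
z=\frac{x_3-f_-}{f_+-f_-}\,,\qquad\sbf=(1-z)\nabla f_-+z\nabla f_+\,.
\]
A map $\phi$ between subsets of $D$ has a \emph{lift}, which acts as $\phi$ on $x'$ and preserves $z$. A planar field $W$ with compact support in $D$ has the lift $W^\sharp=(W,\sbf\cdot W)$, which is tangent to $\partial\Omega$.

Let $d=\dist(x,\partial\Omega)$ and $y=\dist(x',\partial D)$, and let
\[
\Gamma=\{x\in\partial\Omega:N_3(x)=0\}\,,\qquad\Gamma_\eta=\{x\in\Omega:\dist(x,\Gamma)<\eta\}\,.
\]
The Gauss map is a diffeomorphism, so $\Gamma$ is a smooth closed curve on which $N_3$ vanishes simply. The support function of $D$ is the restriction of that of $\Omega$. Hence $\partial D$ is smooth with positive curvature, and $\Gamma$ projects diffeomorphically onto it. On $\partial\Omega$ the function $y$ is non-negative and vanishes on $\Gamma$. Its second derivative there in the direction $\beta$ is a normal curvature, which is positive. So, on $\partial\Omega$ and near $\Gamma$, $y$ is $N_3^2$ times a smooth positive function. It follows that
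\begin{equation}\label{eq-fold}
\{x\in\Omega:y<\eta\}\subset\Gamma_{C\sqrt\eta}\,,\qquad f_+-f_-\leq C\sqrt y\,.
\end{equation}

\begin{lem}\label{lem-fold}
For small $\eta>0$ there is a smooth field $V_\eta$ on $\overline\Omega$, tangent to $\partial\Omega$, with the following properties.
\begin{enumerate}
\item $V_\eta'=W_\eta(x')$ does not depend on $x_3$, and $\partial_k(W_\eta)_l=N_kN_l$ on $\Gamma$.
\item $w_\eta=1-\Div W_\eta$ belongs to $C_c^\infty(D)$, $w_\eta\geq0$ and $\int_Dw_\eta=|D|$.
\item $V_\eta=0$ in $\Omega\setminus\Gamma_{C\sqrt\eta}$ and $|\nabla V_\eta|\leq C$, with $C$ independent of $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $\partial D$ use the coordinates $(s,y)$, where $s$ is the arc length of the nearest boundary point. Let $J\,ds\,dy$ be the area element. The field $W=J^{-1}\bigl(\int_0^yJ\,dy\bigr)\nabla y$ satisfies $\Div W=1$ and $W=y\nabla y+\mathcal O(y^2)$. Let $\gamma$ be smooth and non-increasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Then $W_\eta=\gamma(y/\eta)W$ has bounded gradient and satisfies (1) and (2).

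On $\partial\Omega$ put $v=-\gamma(y/\eta)\,W\cdot N'/N_3$, so that $(W_\eta,v)$ is tangent. The quotient $W\cdot N'/N_3$ is smooth and is $\mathcal O(N_3)$. The tangential gradient of $y$ is $\mathcal O(N_3)$ too, and $|N_3|\leq C\sqrt\eta$ on $\supp v$. Thus $|v|\leq C\sqrt\eta$, and $v$ has bounded tangential gradient. Extend $v$ constantly along the normals and set $V_\eta=(W_\eta,\gamma(d/\sqrt\eta)v)$. Property (3) follows from \eqref{eq-fold}.
\end{proof}

For $p\in D$ let $(r,\theta)$ be the polar coordinates of $x'-p$. For $w\in C_c^\infty(D)$ put
\[
X_p=\frac{x'-p}{r^2}\,,\qquad X_w=\frac1{2\pi}\int_Dw(p)X_p\,dp\,.
\]
Then $X_p^\perp=\nabla\theta$ and $\Div X_w=w$.

\begin{lem}\label{lem-dec}
Let $w\in C_c^\infty(D)$. Let $V$ be a fixed smooth field on $\overline\Omega$, tangent to $\partial\Omega$, such that $V'=W(x')$ with $\Div W=1-w$. Then
\[
B\cM=\int T:\nabla V-2B\int j\cdot X_w^\perp+\mathcal O(\|b\|_2^2)\,.
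\]
\end{lem}

\begin{proof}
The planar field $\Fb-W^\perp-X_w^\perp$ has zero curl in $D$, so it is a gradient. Apply \eqref{eq-div}, and \eqref{eq-stress} with a compactly supported extension of $V$.
\end{proof}

\subsection{Radial deformations}\label{sec:def}
Let $p\in D$ and $t\in\R$. Let $\chi\in C_c^\infty(D;[0,1])$ satisfy $|\nabla^k\chi|\leq Cr^{-k}$ for $k=1,2$. We consider
\begin{equation}\label{eq-phi}
\phi(x')=p+(x'-p)\sqrt{1+2t\chi(x')/r^2}\,,
\end{equation}
its lift $\Phi$, the displacement $\xi(x)=\Phi(x)-x$ and the field $V_p=(\chi X_p)^\sharp$. They are used only at points where $\chi=0$ or $|t|/r^2$ is below a small constant. There $\Phi$ is a diffeomorphism onto its image, $r\circ\Phi$ is comparable with $r$, and Taylor's formula gives
\begin{equation}\label{eq-xi}
|\xi|\leq\frac{C|t|}r\,,\qquad|\nabla\xi|\leq\frac{C|t|}{r^2}\,,\qquad|\nabla\xi-t(\nabla V_p)\circ\Phi|\leq\frac{Ct^2}{r^4}\,.
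\end{equation}
The constants depend only on the bounds for $\chi$ and $f_\pm$ near the point considered.

The map $\phi$ preserves $\theta$ and increases $r^2/2$ by $t\chi$. Moreover $\Fb-\frac12r^2\nabla\theta$ is a constant vector. Hence we have the exact relation
\begin{equation}\label{eq-exact}
\Phi^*(B\Fb)=B\Fb+tB\chi\nabla\theta+\nabla\vartheta_0\,,
\end{equation}
with $\vartheta_0$ smooth, real and single-valued.

\begin{lem}\label{lem-def}
Let $O\subset\Omega$ be an open set consisting of such points. Let $\mu$ be a bounded real vector field on $O$ and $\tilde\mu=\mu\circ\Phi^{-1}$. Then
\[
\int_O\Bigl(|\Phi^*q+i\mu\,\psi\circ\Phi|^2+U\circ\Phi\Bigr)=\int_{\Phi(O)}\Bigl(e+t\,T:\nabla V_p+2\tilde\mu\cdot j+|\tilde\mu|^2\rho+\mathcal R\Bigr),
\]
where $\mathcal R$ vanishes for $x'\notin\supp\chi$ and
\[
|\mathcal R|\leq Ct^2r^{-4}\bigl(|q|^2+|U|\bigr)+C|t|r^{-2}\bigl(|\tilde\mu||q||\psi|+|\tilde\mu|^2\rho\bigr)\,.
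\]
The same holds if a constant is added to $U$.
\end{lem}

\begin{proof}
Let $L_{kl}=(\partial_k\xi_l)\circ\Phi^{-1}$. After the change of variables the integrand is
\[
\bigl(|(I+L)q+i\tilde\mu\psi|^2+U\bigr)/\det(I+L)\,.
\]
Expand it to first order in $L$ and use \eqref{eq-xi}.
\end{proof}

\section{Estimates in strong fields}\label{sec:est}

In this section and the next we assume that $H/\kappa\to h\in(0,\infty)$ and $\psi\not\equiv0$.

\begin{lem}\label{lem-field}
We have $\|a\|_\infty+\|b\|_\infty=o(\kappa)$ and $\|b\|_2^2=o(\kappa^2m)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm-high}(3), $\kappa^{-1}j\mathbf 1_\Omega$ is bounded in $L^\infty$. Let $j_\infty$ be a weak-$*$ limit. Since $\Egs\leq0$, we have $\|b\|_2^2\leq C\kappa^2$. So the left side of \eqref{eq-stress} is $\mathcal O(\kappa^2)$ for fixed $V\in C_c^\infty(\Omega)$. Dividing by $\kappa^3$ we find $j_\infty'=0$. As $j_\infty$ is divergence free in $\R^3$ and has compact support, $j_\infty=0$.

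By \eqref{eq-EL}, $a$ is the Newton potential of $j\mathbf 1_\Omega$. Thus $a/\kappa$ and $b/\kappa$ tend to zero pointwise. They are equicontinuous and decay uniformly at infinity, so the convergence is uniform. Finally, $\|b\|_2^2=\int j\cdot a\leq\|a\|_\infty\kappa m$.
\end{proof}

Near $\Gamma$ let $\nb=(\nabla d)'/|(\nabla d)'|$. This horizontal unit field equals $N$ on $\Gamma$.

\begin{lem}\label{lem-onset}
We have $\int|q|^2\geq(\Theta_0-o(1))Bm$, and $h\leq1/\Theta_0$. If $h=1/\Theta_0$, then for every small $\eta>0$,
\[
\int\bigl(|q_3|^2+\kappa^2\rho^2\bigr)+\int_{\Omega\setminus\Gamma_\eta}\hat e=o(\kappa^2m)\,,\qquad2\int_{\Gamma_\eta}|\nb\cdot q|^2=(\Theta_0+o(1))Bm\,.
\]
\end{lem}

\begin{proof}
Choose a continuous function $\Theta:\overline\Omega\to[\Theta_0,1]$ equal to $\zeta\circ\nu$ on $\partial\Omega$ and larger than $\Theta_0$ outside $\Gamma$. Put $\nabla_B=\nabla-iB\Fb$. Uniformly in $u\in H^1(\Omega)$,
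\begin{equation}\label{eq-sp1}
\int|\nabla_Bu|^2\geq B\int(\Theta-o(1))|u|^2\,.
\end{equation}
If $u$ is supported in a small fixed neighborhood of $\Gamma$ and $\lambda>0$ is fixed, then also
\begin{equation}\label{eq-sp2}
\int\bigl(\lambda|\nb\cdot\nabla_Bu|^2+\lambda^{-1}|\nb^\perp\cdot\nabla_Bu|^2\bigr)\geq\Theta_0B\int|u|^2-o(1)\int\bigl(|\nabla_Bu|^2+B|u|^2\bigr)\,.
\end{equation}
Both bounds follow from the usual localization \cite{FHb}. Take a quadratic partition of unity at scale $B^{-3/8}$, with balls that lie in $\Omega$ or are centered on $\partial\Omega$. The localization error is $\mathcal O(B^{3/4})\int|u|^2$. In each ball freeze the coefficients and, if necessary, flatten the boundary by a map tangent to the identity. This changes the coefficients by $o(1)$ and the potential by $\mathcal O(B^{1/4})$, up to a gauge transformation. We are left with a constant field in $\R^3$ or in a half-space. Now \eqref{eq-sp1} follows from the definition of $\zeta$. For \eqref{eq-sp2}, the horizontal sections are planes, or half-planes with normal $\nb$. An area preserving dilation along $\nb$ and $\nb^\perp$ reduces to $\lambda=1$, and then the bottom of the spectrum is at least $\Theta_0B$.

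By Lemma~\ref{lem-field}, $|q-\nabla_B\psi|\leq o(\kappa)|\psi|$. Hence
\[
\kappa^2m-\kappa^2\int\rho^2=\int|q|^2\geq B\int(\Theta-o(1))\rho\,.
\]
This proves the first two assertions. If $h=1/\Theta_0$, it shows that $\int|q|^2=(\Theta_0+o(1))Bm$, that $\int\rho^2=o(m)$ and that $\rho/m$ concentrates on $\Gamma$. By \eqref{eq-loc}, so does $\hat e/(\kappa^2m)$.

Along a subsequence, let $I_1,I_2,I_3$ be the limits of the integrals over $\Gamma_\eta$ of $|\nb\cdot q|^2$, $|\nb^\perp\cdot q|^2$ and $|q_3|^2$, divided by $Bm$. Then $I_1+I_2+I_3=\Theta_0$. Applying \eqref{eq-sp2} to $\psi$ times a cut-off gives $\lambda I_1+\lambda^{-1}I_2\geq\Theta_0$ for all $\lambda>0$. Therefore $I_3=0$ and $I_1=I_2=\Theta_0/2$.
\end{proof}

Put $\delta=[1-H/\kappa]_++\kappa^{-1}$. Let $\varphi$ be a real Lipschitz function vanishing on $\partial\Omega$. Integration by parts gives
\[
\int|(\nabla-i\cA)'(\varphi\psi)|^2\geq\int(B+b_3)\varphi^2\rho\,.
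\]
Together with \eqref{eq-loc} for $\varphi^2$ and Lemma~\ref{lem-field}, this yields, for large $\kappa$,
\begin{equation}\label{eq-bulk}
\int|(\partial_3-i\cA_3)(\varphi\psi)|^2+\kappa^2\int\varphi^2\rho^2\leq\kappa^2\delta\int\varphi^2\rho+\int|\nabla\varphi|^2\rho\,.
\end{equation}

\begin{lem}\label{lem-nc}
Suppose $h<1/\Theta_0$. There are $c,C>0$ such that $m\geq c\delta$ for large $\kappa$ and, for small $\eta>0$,
\[
\limsup_{\kappa\to\infty}\frac1{\kappa^2m}\int_{\Gamma_\eta}\hat e\leq C\sqrt\eta\,.
\]
\end{lem}

\begin{proof}
{\it Step 1. The lower bound on $m$.} The second variation in $\psi$ is non-negative, so
\[
\int\bigl(|(\nabla-i\cA)u|^2-\kappa^2|u|^2+3\kappa^2\rho|u|^2\bigr)\geq0\qquad(u\in H^1(\Omega))\,.
\]
Let $p\in\R^2$ and $r=|x'-p|$. The homotopy formula for the horizontal contraction onto the vertical line through $p$ gives a real function $\vartheta_p$ with
\[
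\cA=\tfrac B2(x'-p)^\perp+\nabla\vartheta_p+\mathcal O(r\|b\|_\infty)\,.
\]
Fix a real $\varphi_0\in C_c^\infty(\Omega)$, $\varphi_0\not\equiv0$. Take $u=(B/2\pi)^{1/2}e^{i\vartheta_p}e^{-Br^2/4}\varphi_0$ and integrate over $p\in\R^2$. We obtain
\[
\bigl(B-\kappa^2+o(\kappa)\bigr)\int\varphi_0^2+3\kappa^2\int\rho\varphi_0^2\geq0\,.
\]
Hence $[1-H/\kappa]_+\leq Cm+o(1/\kappa)$. This suffices if $h<1$. If $1\leq h<1/\Theta_0$, then $\Esf\leq-c\kappa$. Theorem~\ref{thm-high}(2) and $\Egs\geq-\kappa^2m$ then give $m\geq c/\kappa$, and again $m\geq c\delta$.

{\it Step 2. The mass near $\Gamma$.} Apply \eqref{eq-bulk} with $\varphi=\min(1,d/\ell)^2$. By the Cauchy-Schwarz inequality,
\[
\|\varphi\rho\|_2\leq\delta\|\varphi\|_2+\kappa^{-2}\bigl\||\nabla\varphi|^2/\varphi\bigr\|_2\leq C\bigl(\delta+\kappa^{-2}\ell^{-3/2}\bigr)\,.
\]
Thus $\int_{\{\ell<d\leq2\ell\}}\rho\leq C(\delta\sqrt\ell+\kappa^{-2}\ell^{-1})$. Let $\ell_0=1/(\kappa\sqrt\eta)$. Summing over $\ell=2^k\ell_0\leq\eta$, we get
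\[
\int_{\{\ell_0<d<\eta\}}\rho\leq C\delta\sqrt\eta\,.
\]
The set $\Gamma_\eta\cap\{d\leq\ell_0\}$ has volume at most $C\sqrt\eta/\kappa$, and $\rho\leq1$. So $\int_{\Gamma_\eta}\rho\leq C\delta\sqrt\eta\leq Cm\sqrt\eta$. The bound for $|q|^2$ follows from \eqref{eq-loc} with a cut-off supported in $\Gamma_{2\eta}$.
\end{proof}

\begin{lem}\label{lem-q3}
If $h<1$, then $\int|q_3|^2=o(\kappa^2m)$. If $h\geq1$, then
\[
\int|\varphi|\bigl(|q_3|^2+\kappa^2\rho^2\bigr)=o(\kappa^2m)
\]
for every $\varphi\in C(\overline\Omega)$ vanishing on $\partial\Omega$.
\end{lem}

\begin{proof}
If $h\geq1$, then $\delta\to0$. For compactly supported $\varphi$ the assertion follows from \eqref{eq-bulk}, and in general by uniform approximation.

Let $h<1$, so that $m\geq c$. Fix a large $K$ and tile $\R^3$ by cubes of side $K/\kappa$ parallel to the axes. In each cube $Q\subset\Omega$ choose a height $\tau$ at which the integral of $e-|q_3|^2$ over the horizontal section of $Q$ is at most its mean value. Set
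\[
\tilde\psi(x)=\min\bigl(1,\kappa\dist(x,\partial Q)\bigr)\,\psi(x',\tau)\exp\Bigl(i\int_\tau^{x_3}\cA_3(x',\tau')\,d\tau'\Bigr)\qquad(x\in Q)\,,
\]
and $\tilde\psi=0$ outside these cubes. Where the first factor is $1$, the vertical covariant derivative of $\tilde\psi$ vanishes. The modulus of the horizontal one is $|q'(x',\tau)|+\mathcal O(K\|b\|_\infty/\kappa)$. The rest of $\Omega$ has volume $\mathcal O(1/K)+o(1)$, and all energy densities are $\mathcal O(\kappa^2)$. Therefore
\[
\Egs\leq\mathcal E_{\kappa,H}(\tilde\psi,\Ab)\leq\Egs-\int|q_3|^2+C\kappa^2/K+o(\kappa^2)\,.
\]
Since $K$ is arbitrary, the lemma follows.
\end{proof}

\section{Insertion and removal of flux}\label{sec:flux}

For $w\in C_c^\infty(D)$ define
\[
\vv=|q'|^2+\Real(\overline{q_3}\,\sbf\cdot q')\,,\qquad\cD(w)=-2\int j\cdot X_w^\perp-\frac1B\int w\,\vv\,.
\]
The next proposition is the central estimate of the paper.

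\begin{prop}\label{prop-flux}
Let $w\in C_c^\infty(D)$, $w\geq0$. If $h<1/\Theta_0$, then $\cD(w)=o(m)$. If $h=1/\Theta_0$, then
\[
|\cD(w)|\leq\Bigl(\frac{2\pi}{|\partial D|^2}\int_Dw+o(1)\Bigr)m\,.
\]
\end{prop}

\begin{proof}
Fix an open set $D_0$ with $\supp w\subset D_0\Subset D$. We also fix:
\begin{itemize}
\item an integer $n\neq0$ and $R\geq4$ with $R^2\geq C_0|n|$, where $C_0$ is large and depends on $D_0$;
\item $\chi\in C_c^\infty(D;[0,1])$ equal to $1$ near $\overline{D_0}$;
\item real functions $\sigma_p\in C^\infty(\overline D)$ vanishing near $\overline{D_0}$, whose gradients depend continuously on $p\in\supp w$ and are bounded in $C^1$.
\end{itemize}
Below, $C$ depends only on $w$, $D_0$, $h$ and $\Omega$. The terms $o(\cdot)$ may depend on all of these choices, and are uniform in $p\in\supp w$. Put
\[
t=n/B\,,\qquad r_0=R/\sqrt B\,,\qquad r_1=(r_0^2+2t)^{1/2}\,.
\]

{\it Step 1. The trial state.} For large $\kappa$, the lift $\Phi$ of \eqref{eq-phi} maps $\Omega\cap\{r>r_0\}$ diffeomorphically onto $\Omega\cap\{r>r_1\}$. The homotopy formula along the segments $[x,\Phi(x)]$ shows that $\Phi^*a-a$ is a gradient plus a field $\omega$ with
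\[
|\omega|\leq C|\xi|\,\|b\|_\infty\leq\frac{o(1)}{\kappa r}\,.
\]
Here we used \eqref{eq-xi} and Lemma~\ref{lem-field}. With \eqref{eq-exact} we get
\[
\Phi^*\cA=\cA+n\chi\nabla\theta+\omega+\nabla\vartheta
\]
for a real single-valued $\vartheta$. As $n$ is an integer,
\[
\psi_{\rm out}=e^{-i\vartheta-in(\theta+\sigma_p)}\,\psi\circ\Phi
\]
is well defined for $r>r_0$. It satisfies
\[
|(\nabla-i\cA)\psi_{\rm out}|=|\Phi^*q+i\mu\,\psi\circ\Phi|\,,\qquad\mu=\omega-nY_p\,,\qquad Y_p=(1-\chi)\nabla\theta+\nabla\sigma_p\,.
\]
Let $\gamma_0=\min(1,\sqrt B\,|r-r_0|)$. Define $\tilde\psi\in H^1(\Omega)$ by $\tilde\psi=\gamma_0\psi$ for $r\leq r_0$ and $\tilde\psi=\gamma_0\psi_{\rm out}$ for $r>r_0$. The ring between $r_0$ and $r_1$ has been deleted if $n>0$, and is used twice if $n<0$.

{\it Step 2. Its energy.} The factor $\gamma_0$ increases the energy by at most $C\int_\Sigma\hat e$, where
\[
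\Sigma=\Omega\cap\bigl(\{|r-r_0|\leq2/\sqrt B\}\cup\{|r-r_1|\leq2/\sqrt B\}\bigr)\,.
\]
We compute the energy of $\psi_{\rm out}$ by Lemma~\ref{lem-def}, using $|U|\leq\kappa^2\rho$ and $2\kappa|q||\psi|\leq\hat e$.

Since $r\geq c/\kappa$, every term containing $\omega$ is bounded by $o(\kappa^{-2})r^{-1}\hat e$. The field $Y_p$ vanishes near $\overline{D_0}$. Outside $D_0$ the variable $r$ is bounded below. There the remaining part of $\mathcal R$, and the error made in replacing $Y_p\circ\Phi^{-1}$ by $Y_p$, are $\mathcal O(\kappa^{-3})\hat e$. Finally, $\int j\cdot\nabla\sigma_p=0$ by \eqref{eq-div}. Hence $\mathcal E_{\kappa,H}(\tilde\psi,\Ab)\geq\Egs$ gives
\begin{multline}\label{eq-one}
0\leq-\int\bigl(\mathbf 1_{r<r_1}-\mathbf 1_{r<r_0}\bigr)e+t\int_{\{r>r_1\}}T:\nabla V_p-2n\int(1-\chi)\,j\cdot\nabla\theta+n^2\int|Y_p|^2\rho\\
+C\int_{\{x'\in D_0\}}\bigl(\mathbf 1_\Sigma+t^2r^{-4}\mathbf 1_{r>r_1}\bigr)\hat e+o(\kappa^{-2})\int r^{-1}\hat e\,.
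\end{multline}

{\it Step 3. Averaging over the axis.} Integrate \eqref{eq-one} against $w(p)\,dp/2\pi$. Since $\pi(r_1^2-r_0^2)=2\pi t$, the first term gives $-t\int we+o(m)$. Uniformly in $x'$ as $r_1\to0$,
\[
\frac1{2\pi}\int_{\{r>r_1\}}wX_p\,dp\to X_w\,,\qquad\frac1{2\pi}\int_{\{r>r_1\}}w\,\partial_k(X_p)_l\,dp\to\partial_k(X_w)_l-\frac w2\,\delta_{kl}\quad(k,l\leq2)\,.
\]
The second limit is the classical formula for the second derivatives of a logarithmic potential. Let $V=(\chi X_w)^\sharp$. We have
\[
\sum_{k\leq2}\bigl(T_{kk}+\sbf_kT_{k3}\bigr)=2\vv-2e\,.
\]
So the second term of \eqref{eq-one} gives
\[
t\int T:\nabla V-t\int w(\vv-e)+o(m)\,.
\]
The two terms containing $e$ cancel. By Lemmas~\ref{lem-stress} and~\ref{lem-field},
\[
t\int T:\nabla V=-2n\int\chi\,j\cdot X_w^\perp+o(m)\,.
\]
The third term of \eqref{eq-one} gives $-2n\int(1-\chi)j\cdot X_w^\perp$. The first three terms therefore add up to $n\cD(w)+o(m)$.

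For fixed $x$, the integral of $\mathbf 1_\Sigma+t^2r^{-4}\mathbf 1_{r>r_1}$ over $p$ is at most $C(R+n^2/R^2)/B$. The last term of \eqref{eq-one} gives $o(m)$. Using both signs of $n$, we conclude that, for $n\geq1$,
\begin{equation}\label{eq-key}
|\cD(w)|\leq\frac n{2\pi}\int_Dw(p)\int|Y_p|^2\rho\,dx\,dp+C\Bigl(\frac Rn+\frac n{R^2}\Bigr)\frac1B\int_{\{x'\in D_0\}}\hat e+o(m)\,.
\end{equation}

{\it Step 4. Choice of the parameters.} Let $h<1/\Theta_0$. Take $\sigma_p=0$, and $\chi=1$ on $\{y\geq\eta\}$ with $\eta$ small. By \eqref{eq-fold} and Lemma~\ref{lem-nc},
\[
\limsup_{\kappa\to\infty}\frac{|\cD(w)|}m\leq C'n\,\eta^{1/4}+C\Bigl(\frac Rn+\frac n{R^2}\Bigr),
\]
with $C'$ independent of $\eta$. Let $\eta\to0$. Then take $R=n^{2/3}$ and let $n\to\infty$.

Let $h=1/\Theta_0$. Take $n=1$, and fix $R$ and $\chi$. In a collar of $\partial D$ the function $2\pi s/|\partial D|-\theta$ is single-valued, if $s$ is the positively oriented arc length. Let $\sigma_p$ be this function multiplied by a cut-off equal to $1$ near $\partial D$. Then $|Y_p|=2\pi/|\partial D|$ on $\partial D$. By Lemma~\ref{lem-onset}, $\rho/m$ concentrates on $\Gamma$ and the second term of \eqref{eq-key} is $o(m)$. This gives the stated bound.
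\end{proof}

\section{The mixed phase}\label{sec:mixed}

In this section we assume $\ln\kappa\ll B\ll\kappa^2$ and put $\Lambda=\ln(\kappa/\sqrt B)$, so that $\Lambda\to\infty$. We add the constant $\kappa^2/2$ to $U$. Thus $U=\frac{\kappa^2}2(1-\rho)^2$, $e\geq0$, and by Theorem~\ref{thm-low}(3),
\begin{equation}\label{eq-tot}
\int|q|^2+\int U+\|b\|_2^2=(|\Omega|+o(1))B\Lambda\,.
\end{equation}

\begin{lem}\label{lem-T}
We have $\|b\|_2^2=o(B\Lambda)$, and $T/(B\Lambda)\to-\beta\otimes\beta\,dx$ weakly as measures on $\overline\Omega$.
\end{lem}

\begin{proof}
Let $O$ be $\Omega$ or a ball in $\Omega$. Let $S$ be a block diagonal matrix, with a $2\times2$ block $S'$ of positive determinant and a last entry $\lambda>0$. We apply Theorem~\ref{thm-low}(3) in $S^{-1}O$, with the parameters $c\kappa$ and $B\det S'$, where $c>0$ is fixed. As trial state we use the pull-back of $(\psi,\cA)$ by $S$, after a change of gauge. The logarithm changes by $\mathcal O(1)$ only, so
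\begin{equation}\label{eq-aniso}
\int_O\bigl(|S^{\mathsf T}q|^2+c^2U\bigr)+C_S\|b\|_2^2\geq(|O|\det S'-o(1))B\Lambda\,.
\end{equation}
For $S=\lambda I$ one can take $C_S=\lambda^4$. With $\lambda=\frac12$, $c=\frac14$ and $O=\Omega$, comparison with \eqref{eq-tot} gives $\int U+\|b\|_2^2=o(B\Lambda)$.

Let the matrix-valued measure $Q$ be a weak limit of $\Real(\overline{q_k}q_l)/(B\Lambda)$. Its trace has total mass $|\Omega|$. By \eqref{eq-aniso} with $S=I$ it dominates Lebesgue measure on $\Omega$, hence equals it. So $Q$ has a non-negative density with $\tr Q=1$. By \eqref{eq-aniso}, $\tr(S^{\mathsf T}QS)\geq\det S'$ almost everywhere, for all $S$.

Taking $S'=I$ and $\lambda\to0$ gives $Q_{33}=0$. Optimizing over $S'$ then shows that the horizontal block $Q'$ satisfies $2\sqrt{\det Q'}\geq1=\tr Q'$. Hence $Q'=\frac12I$. The limit of $T/(B\Lambda)$ is $2Q-I=-\beta\otimes\beta$.
\end{proof}

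\begin{lem}\label{lem-one}
There is an absolute constant $C_1$ such that, for $w\in C_c^\infty(D)$ with $w\geq0$,
\[
\Bigl|2\int j\cdot X_w^\perp\Bigr|\leq\Bigl(C_1\int_\Omega w\,dx+o(1)\Bigr)\Lambda\,.
\]
\end{lem}

\begin{proof}
We insert a single vortex line, and screen it beyond $R$ magnetic lengths by a deformation. Fix $\ell>0$ with $3\ell<\dist(\supp w,\partial D)$, and a large $R$. Let $p\in\supp w$, $n=\pm1$, $t=n/B$ and $r_0=R/\sqrt B$. Let $\chi(r)$ be equal to $1$ on $[r_0,\ell]$ and supported in $[r_0/2,2\ell]$, with $|\nabla^k\chi|\leq Cr^{-k}$.

Now \eqref{eq-phi} is a diffeomorphism of the plane. The formulas for $\Phi$ and $V_p$ make sense for all $x_3\in\R$. We multiply $\xi_3$ and $(V_p)_3$ by a fixed cut-off in $x_3$ which equals $1$ on $\overline\Omega$. Then $\Phi$ is a diffeomorphism of $\R^3$ preserving $\Omega$, and \eqref{eq-xi} holds in $\R^3$. With $\vartheta_0$ from \eqref{eq-exact}, we take
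\[
\tilde\cA=B\Fb+\Phi^*a\,,\qquad\tilde\psi=\min(1,\kappa r)\,e^{-i\vartheta_0-in\theta}\,\psi\circ\Phi\,.
\]
This pair is gauge equivalent to an admissible one.

For $r<1/\kappa$ we have $\Phi={\rm id}$, and the energy density of the pair is at most $C(e+\kappa^2)$. For $r>1/\kappa$ we apply Lemma~\ref{lem-def} with $\mu=-n(1-\chi)\nabla\theta$. For the field energy, a change of variables gives
\[
\|\curl\Phi^*a\|_2^2=\int_{\R^3}\det(D\Phi\circ\Phi^{-1})\,|(D\Phi\circ\Phi^{-1})^{-1}b|^2=\int_{\R^3}\Bigl(|b|^2+t\,T^b:\nabla V_p+\mathcal O(t^2r^{-4})\mathbf 1_{r\geq r_0/2}|b|^2\Bigr).
\]
By \eqref{eq-stress}, the two terms linear in $t$ add up to $-2n\int\chi\,j\cdot\nabla\theta$.

On $\{r>1/\kappa\}$ both $\mu$ and $\tilde\mu$ are $\mathcal O(1/r)$, and they vanish outside
\[
P=\{x\in\Omega:1/\kappa<r<2r_0\text{ or }r>\ell/2\}\,.
\]
Also $|\tilde\mu-\mu|\leq C|t|r^{-3}\mathbf 1_{r\geq r_0/2}$. We estimate the mixed terms by
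\[
C_w|t|r^{-3}|q|\leq r^{-2}+C_w^2t^2r^{-4}|q|^2\,.
\]
If $R$ is large, depending on $w$, minimality of $(\psi,\cA)$ now gives
\[
2n\int_{\{r>1/\kappa\}}j\cdot\nabla\theta\leq C\int_Pr^{-2}+C\int_{\{r<1/\kappa\}}(e+\kappa^2)+C_w\int_{\R^3\cap\{r\geq r_0/2\}}t^2r^{-4}\bigl(e\mathbf 1_\Omega+|b|^2\bigr),
\]
where $C$ is absolute.

Integrate against $w(p)\,dp/2\pi$, and note that $B\Lambda=o(\kappa^2)$. The left side becomes $2n\int j\cdot X_w^\perp$, up to an error $C_w\kappa^{-1}\int|q|=o(1)$. As $\ln(2\kappa r_0)=\Lambda+\ln(2R)$, the first term on the right gives at most $(C\int_\Omega w+o(1))\Lambda$. By \eqref{eq-tot}, the second is $\mathcal O(1)$ and the third is at most $C_w\Lambda/R^2$. Use both signs of $n$ and let $R\to\infty$.
\end{proof}

\section{Proof of main theorems}

\subsection{Proof of Theorem~\ref{thm-virial}}
The bound $h\leq1/\Theta_0$ is in Lemma~\ref{lem-onset}. Fix a small $\eta$, and let $V=V_\eta$ and $w=w_\eta$ be as in Lemma~\ref{lem-fold}. By Lemmas~\ref{lem-dec} and~\ref{lem-field},
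\begin{equation}\label{eq-start}
B\cM=\int T:\nabla V+\int w\,\vv+B\,\cD(w)+o(\kappa^2m)\,.
\end{equation}

{\bf The case $h=1/\Theta_0$.} By Lemma~\ref{lem-onset} and \eqref{eq-loc-e}, the quantities $\int w\vv$, $\int e\Div V$ and $\int|q_3||q|$ are $o(\kappa^2m)$. The measure $\hat e/(\kappa^2m)$ concentrates on $\Gamma$, where $\nabla W_\eta=\nb\otimes\nb$. Hence
\[
\int T:\nabla V=2\int_{\Gamma_\eta}|\nb\cdot q|^2+o(\kappa^2m)=(\Theta_0+o(1))Bm\,.
\]
Since $\int_Dw=|D|$, Proposition~\ref{prop-flux} gives \eqref{eq-onset}.

{\bf The case $h<1/\Theta_0$.} Now $\cD(w)=o(m)$. We claim that
\begin{equation}\label{eq-claim}
\int w\,\vv=\int w\Bigl(|q|^2+\epsilon\,\frac{\kappa^2}4\rho^2\Bigr)+o(\kappa^2m)\,,
\end{equation}
with $\epsilon=0$ if $h<1$ and $\epsilon=1$ if $h\geq1$. For $h<1$ this follows from Lemma~\ref{lem-q3}.

For $h\geq1$ let $v=w\,(f_+-f_-)\,z(1-z)(1-2z)$. On $\partial\Omega$ we have $v=0$, $\partial_3v=w$ and $(\nabla v)'=-w\sbf$. Lemmas~\ref{lem-stress} and~\ref{lem-field}, applied to the field $v\beta$, give
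\[
\int\Bigl(\Real(\overline{q_3}\,\nabla v\cdot q)-\tfrac12e\,\partial_3v\Bigr)=o(\kappa^2m)\,.
\]
Adding this to $\int w\vv$, we find
\[
\int w\,\vv=\int\Bigl(w|q|^2+(\partial_3v-w)|q_3|^2+\Real\bigl(\overline{q_3}\,(w\sbf+(\nabla v)')\cdot q'\bigr)-\tfrac12e\,\partial_3v\Bigr)+o(\kappa^2m)\,.
\]
The coefficients of the two middle terms vanish on $\partial\Omega$, so these terms are negligible by Lemma~\ref{lem-q3}. By \eqref{eq-loc-e} and the same lemma, the last term gives $\frac14\kappa^2\int w\rho^2+o(\kappa^2m)$. This proves \eqref{eq-claim}.

The functions $\nabla V$ and $1-w$ are bounded uniformly in $\eta$, and vanish outside $\Gamma_{C\sqrt\eta}$. So \eqref{eq-start}, \eqref{eq-claim} and Lemma~\ref{lem-nc} give
\[
\limsup_{\kappa\to\infty}\frac1{\kappa^2m}\Bigl|B\cM-\int|q|^2-\epsilon\,\frac{\kappa^2}4\int\rho^2\Bigr|\leq C\eta^{1/4}\,.
\]
The left side does not depend on $\eta$, and hence is zero.

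It remains to bring in $\Esf$. If $h<1$, then $\Esf=\mathcal O(\kappa)=o(\kappa^2m)$. If $h\geq1$, then by \eqref{eq-loc-e}, Lemma~\ref{lem-field} and Theorem~\ref{thm-high}(2),
\[
-\frac{\kappa^2}2\int\rho^2=\Egs+o(\kappa^2m)=\Esf+o(\kappa^2m)\,.
\]
Here we used $m\geq c\delta$ and $\delta\to0$. This proves \eqref{eq-virial}. The lower bound on $\cM$ follows from $\Esf\leq0$ and Lemma~\ref{lem-onset}.\qed

\subsection{Proof of Theorem~\ref{thm-curve}}\

{\bf Assertion (1).} The functional defining $G$ is jointly convex in $(v,a,h)$, so $G$ is convex, with $G(0)=0$. For $h>0$ we have $G(h)>0$, since $h\Fb$ is not curl free. Apply \eqref{eq-semi} with $s=\tau\ln\kappa$, for small $\tau$ of either sign. By Theorem~\ref{thm-low}(2), $\cM/\ln\kappa$ is bounded and every limit point $M$ satisfies
\[
G(h+\tau)\leq G(h)+\tau M+C\tau^2\,.
\]
By convexity, $G$ is differentiable at $h$ and $M=G'(h)\geq G(h)/h>0$.

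{\bf Assertion (2).} Let $w\in C_c^\infty(D)$ with $w\geq0$ and $\int_Dw=|D|$. Fix $\eta$ as in Lemma~\ref{lem-fold}. The function $w_\eta-w$ has compact support and zero integral. So it equals $\Div\widetilde W$ for some $\widetilde W\in C_c^\infty(D;\R^2)$. Lemma~\ref{lem-dec} applies to $V=V_\eta+\widetilde W^\sharp$. By Lemma~\ref{lem-T} and $\int\Div V=0$,
\[
\frac1{B\Lambda}\int T:\nabla V\to-\int\partial_3V_3=\int_\Omega(1-w)\,dx\,.
\]
With Lemma~\ref{lem-one} we obtain
\[
\limsup_{\kappa\to\infty}\Bigl|\frac\cM\Lambda-|\Omega|\Bigr|\leq(1+C_1)\int_\Omega w\,dx\,.
\]
If $w$ is supported in $\{y<\eta'\}$, the right side is at most $C\sqrt{\eta'}$ by \eqref{eq-fold}. Let $\eta'\to0$.

{\bf Assertions (3)--(5).} We vary $\kappa$ at fixed $B$. Put
\[
\mathcal G(s)=\Egs\bigl(\kappa\sqrt{1+s},H/\sqrt{1+s}\bigr)\,,\qquad I=\int\bigl(\rho-\tfrac12\rho^2\bigr)\geq\frac m2\,.
\]
The function $\mathcal G$ is an infimum of affine functions, hence concave. Moreover
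\begin{equation}\label{eq-conc}
\mathcal G(s)\leq\mathcal G(0)-s\kappa^2I\,,\qquad\int|q|^2=\Egs+\kappa^2I-\|b\|_2^2\,.
\end{equation}
The first inequality identifies $I$ as soon as a rescaling of $\mathcal G$ converges to a function differentiable at $0$. The limits are supplied by Theorem~\ref{thm-high}.

In case (3), $\mathcal G(s)/\kappa^2\to|\Omega|(1+s)\,g(h/(1+s))$. Hence $I\to|\Omega|(hg'(h)-g(h))$ and $\kappa^{-2}\int|q|^2\to|\Omega|hg'(h)$. Now apply \eqref{eq-virial}.

In case (4), let $\delta_1=1-H/\kappa$. For $|\tau|<1$ we have $\mathcal G(\tau\delta_1)/(\kappa\delta_1)^2\to E_2|\Omega|(1+\tau)^2$. Hence $I/\delta_1\to2|E_2||\Omega|$. The quantities $\Egs$, $\Esf$ and $\|b\|_2^2$ are $o(\kappa^2\delta_1)$, and \eqref{eq-virial} gives the result.

In case (5), $\mathcal G(s)/\kappa\to\sqrt{1+s}\,\mathcal S(h/(1+s))$ for small $s$. Hence $\kappa I\to h\mathcal S'(h)-\frac12\mathcal S(h)$. Both $\Egs/\kappa$ and $\Esf/\kappa$ tend to $\mathcal S(h)$. So \eqref{eq-conc} and \eqref{eq-virial} give $H\cM\to h\mathcal S'(h)$.

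The limits found in cases (3) and (5) are concave in $s$ for every $h$. Therefore $g$ and $\mathcal S$ are differentiable outside a countable set.\qed

\subsection{Proof of Theorem~\ref{thm-main}}
Suppose there is a sequence $\kappa\to\infty$ of minimizers with $\psi\not\equiv0$ and $\cM\leq0$. By Theorem~\ref{thm-high}(4), $H/\kappa$ is bounded. After passing to a subsequence, one of four cases occurs.

If $H/\kappa\to h>0$, Theorem~\ref{thm-virial} gives $\cM>0$ for large $\kappa$, because $\Theta_0>\frac12$. If $\ln\kappa\ll B\ll\kappa^2$, or if $B/\ln\kappa\to h\in(0,\infty)$, the same follows from Theorem~\ref{thm-curve}.

In the remaining case $B/\ln\kappa\to0$. By Theorem~\ref{thm-low}(1), $\psi=\sqrt\rho\,e^{i\varphi}$ with $\rho>0$ and a real single-valued $\varphi$. Then $j=\rho(\nabla\varphi-\cA)$, and \eqref{eq-div} gives
\[
B\cM=2\int j\cdot(\nabla\varphi-\cA+a)=2\int\rho|\nabla\varphi-\cA|^2+2\|b\|_2^2\,.
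\]
The right side cannot vanish, since $\curl\cA=B\beta+b$ and $B>0$. Each case leads to a contradiction, which proves the first assertion.

Fix $\kappa\geq\kappa_0$. The function $\Egs(\kappa,\cdot)$ is locally Lipschitz, and its derivative equals $\kappa\cM$ almost everywhere. This derivative is positive where $\Egs<0$. It is zero where $\Egs=0$, because $(0,\Fb)$ is then a minimizer. Also $\Egs<0$ for small $H$, and $\Egs=0$ for large $H$. Hence $\{H:\Egs(\kappa,H)<0\}$ is a bounded interval $(0,H_{C_3}(\kappa))$, and $\Egs$ is strictly increasing on $(0,H_{C_3}(\kappa)]$.

Finally, a minimizer with $\psi\not\equiv0$ at some $H>H_{C_3}(\kappa)$ would have $\cM>0$. By \eqref{eq-semi} with small $s<0$, the energy would then be negative at a field larger than $H_{C_3}(\kappa)$, which is impossible.\qed

\end{document}
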